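# A short proof of the Brinkman limit for moving and heavy particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravin, Feireisl, Roy and Zarnescu proved that a critical cloud of slowly moving, or very heavy, rigid balls in a Navier–Stokes fluid produces Brinkman friction in the limit. We give a direct proof of both theorems. It rests on one explicit field that travels with each ball and on Green's formula for a scalar function. It uses no change of variables, no restriction operator and no stationary homogenization theorem. It also weakens the hypotheses: well separated balls may move with bounded speeds instead of speeds $o(\varepsilon^2)$, rotations are unrestricted, and the required solid density drops from $\varrho_S\gg\varepsilon^{-19/2}$ to $\varrho_S\gg\varepsilon^{-15/2}$.

## 1. Setting and results

### 1.1 The two problems

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, let $T,\nu>0$, and put
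$$Q=(0,T)\times\Omega,\qquad V=\{v\in H^1_0(\Omega;\mathbb R^3):\operatorname{div}v=0\}.$$
Fields on $\Omega$ are extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

For each $\varepsilon$ in a sequence tending to $0$, consider $N=N(\varepsilon)$ balls $B_n(t)=B(h_n(t),r)$. Their centres are Lipschitz in time and their common radius satisfies
$$r/\varepsilon^3\to1.$$
Let $S$ be the set of $(t,x)$ with $0\le t\le T$ and $x\in\bigcup_n\overline{B_n(t)}$. The velocity $u_\varepsilon\in L^\infty(0,T;L^2)\cap L^2(0,T;V)$ is rigid on each ball:
$$u_\varepsilon(t,x)=h_n'(t)+\omega_n(t)\times(x-h_n(t))\quad\text{on }B_n(t),\text{ for a.e. }t. \tag{1}$$

For a density $\varrho$, write
$$\mathcal N_\varrho(u,\psi)=\int_\Omega\Big[\varrho u\cdot\big(\partial_t\psi+(u\cdot\nabla)\psi\big)-\nu\nabla u:\nabla\psi\Big]dx .$$
The momentum equation with initial velocity $u_{0,\varepsilon}\in L^2$ is
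$$\int_0^T\mathcal N_\varrho(u_\varepsilon,\psi)\,dt=-\int_\Omega\varrho(0)\,u_{0,\varepsilon}\cdot\psi(0)\,dx. \tag{2}$$
Test fields $\psi$ are solenoidal and belong to $C_c^\infty([0,T)\times\Omega;\mathbb R^3)$. If $D$ denotes the symmetric gradient, then $\int\nabla u:\nabla\psi=2\int Du:D\psi$ on $V$, so the viscous term is the usual one.

**(P) Prescribed motion.** Here $\varrho=1$, and (2) holds for all test fields that vanish near $S$.

**(F) Free motion.** Here $\varrho$ equals a constant $\varrho_S=\varrho_S(\varepsilon)$ on $S$ and equals $1$ elsewhere. Equation (2) holds for all test fields with $D\psi=0$ near $S$, and for a.e. $t$
$$\frac12\int_\Omega\varrho|u_\varepsilon|^2(t)\,dx+\nu\int_0^t\|\nabla u_\varepsilon\|_2^2\,ds\le E_\varepsilon:=\frac12\int_\Omega\varrho(0)|u_{0,\varepsilon}|^2dx. \tag{3}$$
The initial translation velocity $v_n$ of the $n$-th ball is the mean of $u_{0,\varepsilon}$ over $B_n(0)$.

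Every solution of (F) solves (P), because $\varrho=1$ off $S$.

We use two separation conditions.

- **(I)** The balls $B(h_n(0),\varepsilon)$ are pairwise disjoint and contained in $\Omega$.
- **(C)** At time $t$, the *cells* $B(h_n(t),\varepsilon/2)$ are pairwise disjoint and contained in $\Omega$.

Either condition gives $N\le C\varepsilon^{-3}$. Condition (I) implies (C) as long as no centre has moved by more than $\varepsilon/2$.

### 1.2 Previous results

For fixed obstacles, the zero-order term created by holes of critical size goes back to Marchenko and Khruslov and to Cioranescu and Murat [5]. Allaire [3] derived Brinkman's law for steady flows. Desvillettes, Golse and Ricci [6] treated steady flow past non-periodic balls with prescribed boundary velocities. Feireisl, Namlyeyeva and Nečasová [8] treated unsteady flow past fixed obstacles.

For moving balls, Bravin, Feireisl, Roy and Zarnescu [1] proved convergence to the Navier–Stokes system with friction $6\pi\mathfrak Ru$, where $\mathfrak R=\lim\varepsilon^3\sum_n\delta_{h_n(0)}$. They assume unit viscosity, a $C^{2,\alpha}$ domain, condition (I), bounded energy, and the following.

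- For (P), in [1, Theorem 2.2]: $\max_n\|h_n'\|_{L^\infty}=o(\varepsilon^2)$ and $r\max_n\|\omega_n\|_{L^\infty}\to0$.
- For (F), in [1, Theorem 2.4]: $\varrho_S\,\varepsilon^{19/2}\to\infty$ and $\max_n|v_n|=o(\varepsilon^2)$.

Their proof freezes the balls by a volume-preserving flow, estimates this flow and its inverse, and transforms the equation. It obtains compactness from a restriction operator. It then regularizes in time and applies the stationary homogenization theorem of [6] at each time.

I know of no other proof of these theorems. The later paper [2] concerns clouds that leave no trace in the limit equation. The paper [7] concerns quasi-steady Stokes flow past balls with fixed centres and varying radii.

### 1.3 What is new

**Theorem 1 (prescribed motion).** *Let $u_\varepsilon$ solve (P), and let (C) hold for all $t\in[0,T]$. Assume that, with $M$ independent of $\varepsilon$,*
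$$\max_n\|h_n'\|_{L^\infty(0,T)}\le M,\qquad \|u_{0,\varepsilon}\|_2+\|u_\varepsilon\|_{L^\infty(0,T;L^2)}+\|\nabla u_\varepsilon\|_{L^2(Q)}\le M. \tag{4}$$
*Then, along a subsequence:*

- *$u_{0,\varepsilon}\to u_0$ weakly in $L^2(\Omega)$;*
- *$u_\varepsilon\to u$ strongly in $L^2(Q)$, weakly in $L^2(0,T;V)$ and weakly-∗ in $L^\infty(0,T;L^2)$;*
- *the measures $\varepsilon^3\sum_n\delta_{h_n(t)}\,dt$ and $\varepsilon^3\sum_nh_n'(t)\,\delta_{h_n(t)}\,dt$ converge weakly-∗ on $\overline Q$ to functions $R\in L^\infty(Q)$ and $J\in L^\infty(Q;\mathbb R^3)$.*

*For every solenoidal $\varphi\in C^1_c([0,T)\times\Omega;\mathbb R^3)$,*
$$\int_0^T\Big[\mathcal N_1(u,\varphi)+6\pi\nu\int_\Omega(J-Ru)\cdot\varphi\,dx\Big]dt=-\int_\Omega u_0\cdot\varphi(0)\,dx. \tag{5}$$
*If moreover $\max_n\|h_n'\|_{L^\infty}\to0$, then $J=0$ and $R(t,x)=\mathfrak R(x)$, where $\mathfrak R\in L^\infty(\Omega)$ is the weak-∗ limit of $\varepsilon^3\sum_n\delta_{h_n(0)}$ on $\overline\Omega$.*

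Equation (5) is the weak form of
$$\partial_tu+\operatorname{div}(u\otimes u)-\nu\Delta u+\nabla p=6\pi\nu(J-Ru).$$

**Theorem 2 (heavy particles).** *Let $u_\varepsilon$ solve (F). Assume (I), $\sup_\varepsilon E_\varepsilon<\infty$, and*
$$\varrho_S\,\varepsilon^{15/2}\to\infty,\qquad\max_n|v_n|=o(\varepsilon).$$
*Then $\max_n\|h_n'\|_{L^\infty(0,T)}=o(\varepsilon)$, and the conclusions of Theorem 1 hold with $J=0$ and $R=\mathfrak R$.*

These theorems contain Theorems 2.2 and 2.4 of [1]. Section 6 matches the conventions.

The main contribution is the proof. We leave the solution unchanged and subtract from the test field an explicit corrector that moves with the balls. Its space and time derivatives tend to zero in $L^{3/2}$, so it disappears from the inertial terms. Its leading contribution to the viscous term is given by an exact identity, Lemma 3. The same identity controls the speed of a heavy ball.

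Besides weak compactness and the theorems of Sobolev, Rellich and Arzelà–Ascoli, we quote only one textbook fact: on a bounded Lipschitz domain, smooth compactly supported solenoidal fields are dense in $V$ [13, Chapter I, Theorem 1.6].

**Sources of ideas.** Correcting test functions is Tartar's method, used in [3, 5, 6] and, in a recent variant, in [10]. The field below is a truncation of Stokes's classical flow past a sphere. Test fields that follow a single small body appear in [9, 12], and cutting off a vector potential centred at the body is the device of He and Iftimie [9]. Bounding a body's speed with a test field that is constant near it comes from Bravin and Nečasová [4], and is combined with a continuity argument in [1]. The compactness argument is Hopf's [11].

Throughout, $\varepsilon$ is small enough that $16r<\varepsilon<1/4$. Constants may depend on $\Omega,T,\nu$, the assumed bounds and a fixed test field. They never depend on $\varepsilon$, $n$ or $t$.

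## 2. One ball

Fix a smooth function $\chi$ with $\chi=1$ on $[0,1/8]$ and $\chi=0$ on $[1/4,\infty)$. For $y,\xi\in\mathbb R^3$ define
$$Z(y)=\begin{cases}\dfrac y2,&|y|\le r,\\[2mm] \chi\Big(\dfrac{|y|}\varepsilon\Big)\Big(\dfrac{3r}{4|y|}-\dfrac{r^3}{4|y|^3}\Big)y,&|y|\ge r,\end{cases}\qquad\quad W_\xi=\operatorname{curl}(\xi\times Z). \tag{6}$$
At $s=r$, the function $\frac{3r}{4s}-\frac{r^3}{4s^3}$ has value $\frac12$ and derivative $0$. Hence $Z\in C^{1,1}$. The field $W_\xi$ is therefore Lipschitz. It is solenoidal, equals $\xi$ for $|y|\le r$, and vanishes for $|y|\ge\varepsilon/4$.

Write $\langle y\rangle=r+|y|$. Differentiating (6) gives
$$|\nabla^jZ(y)|\le Cr\langle y\rangle^{-j}\qquad(0\le j\le3,\ |y|\ne r). \tag{7}$$
Since $\int_{|y|<\varepsilon}\langle y\rangle^{-2}dy\le4\pi\varepsilon$ and $\int_{|y|<\varepsilon}\langle y\rangle^{-3}dy\le4\pi\log(1+\varepsilon/r)$, we also have
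$$\big\|r\langle y\rangle^{-1}\big\|_{L^2(B(0,\varepsilon))}\le C\varepsilon^{7/2},\qquad\big\|r\langle y\rangle^{-2}\big\|_{L^{3/2}(B(0,\varepsilon))}\le C\varepsilon^3|\log\varepsilon|. \tag{8}$$

**Lemma 3 (drag identity).** *There is a function $\eta$, supported in $\{|y|\le\varepsilon/4\}$, with $|\eta|\le C\varepsilon^{-3}$ and $\int\eta=1$, that has the following property. If $v\in H^1(\mathbb R^3;\mathbb R^3)$ is solenoidal and $v=\ell+\omega\times y$ on $B(0,r)$, then*
$$\int\nabla v:\nabla W_\xi\,dy=6\pi r\,\xi\cdot\int\eta\,(\ell-v)\,dy. \tag{9}$$

*Proof.* Let $k=\operatorname{div}Z$. The field $Z$ is radial, so $\nabla Z$ is symmetric, and
$$W_\xi=k\xi-(\xi\cdot\nabla)Z=k\xi-\nabla q,\qquad q=\xi\cdot Z.$$
The function $q$ belongs to $H^2$ and has compact support. Thus $\int\nabla v:\nabla^2q=\int\operatorname{div}v\,\Delta q=0$, and the left side of (9) equals $\int\nabla(\xi\cdot v)\cdot\nabla k$.

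We have $\operatorname{div}(y/|y|)=2/|y|$ and $\operatorname{div}(y/|y|^3)=0$ for $y\neq0$. Hence
$$k=\frac32\quad\text{for }|y|\le r,\qquad k=\frac{3r}{2|y|}\quad\text{for }r\le|y|\le\frac\varepsilon8.$$
Set $\eta=\Delta k/(6\pi r)$ for $|y|>r$, and $\eta=0$ otherwise. Since $1/|y|$ is harmonic, $\eta$ is supported in $\{\varepsilon/8\le|y|\le\varepsilon/4\}$. There $|\eta|\le C\varepsilon^{-3}$ by (7).

Green's formula on $\{|y|>r\}$ gives, for every $f\in H^1_{\rm loc}(\mathbb R^3)$,
$$\int\nabla f\cdot\nabla k\,dy=\frac3{2r}\int_{|y|=r}f\,dS-6\pi r\int\eta f\,dy.$$
The choice $f=1$ gives $\int\eta=1$. The choice $f=\xi\cdot v$ gives (9), because the mean of $v$ over the sphere $|y|=r$ is $\ell$. ∎

The rotation $\omega$ drops out of (9). This is why no hypothesis on the $\omega_n$ is needed.

## 3. Moving test fields

Assume the hypotheses of Theorem 1, and let $\varphi\in C_c^\infty([0,T]\times\Omega;\mathbb R^3)$ be solenoidal. It need not vanish at $t=T$. Following the proof of the Poincaré lemma, put
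$$b_n(t,y)=2\int_0^1\theta\,\varphi(t,h_n(t)+\theta y)\,d\theta,\qquad\xi_n(t)=b_n(t,0)=\varphi(t,h_n(t)).$$
Since $\operatorname{div}_yb_n=0$,
$$\operatorname{curl}_y\Big(b_n\times\frac y2\Big)=b_n+\frac12(y\cdot\nabla_y)b_n=\int_0^1\frac d{d\theta}\Big[\theta^2\varphi(t,h_n+\theta y)\Big]d\theta=\varphi(t,h_n+y). \tag{10}$$

Define the corrector
$$w(t,x)=\sum_{n=1}^N\operatorname{curl}_y(b_n\times Z)\big(t,x-h_n(t)\big). \tag{11}$$
It is solenoidal and Lipschitz in $(t,x)$. Its $n$-th term is compactly supported in the $n$-th cell. By (10), $w=\varphi$ on every ball $B_n(t)$.

By (4), the functions $b_n$, $\partial_tb_n$ and their $y$-derivatives up to order two are bounded by $C$. In particular $|b_n-\xi_n|\le C|y|$. In the $n$-th cell, with $y=x-h_n(t)$,
$$\partial_tw=\operatorname{curl}_y(\partial_tb_n\times Z)-(h_n'\cdot\nabla)w,\qquad w-W_{\xi_n}(y)=\operatorname{curl}_y\big((b_n-\xi_n)\times Z\big).$$
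The product rule, (7) and $\langle y\rangle\le1$ therefore give, in that cell,
$$|w|+\big|\nabla\big(w-W_{\xi_n}(y)\big)\big|\le Cr\langle y\rangle^{-1},\qquad|\partial_tw|+|\nabla w|\le Cr\langle y\rangle^{-2}.$$
Now apply (8). Summing over the $N\le C\varepsilon^{-3}$ disjoint cells multiplies an $L^p$ bound by $N^{1/p}$. So, uniformly in time,
$$\|w\|_2+\Big\|\nabla w-\sum_n\nabla W_{\xi_n}(\cdot-h_n)\Big\|_2\le C\varepsilon^2,\qquad\|\partial_tw\|_{3/2}+\|\nabla w\|_{3/2}\le C\varepsilon|\log\varepsilon|. \tag{12}$$

Our fields are only Lipschitz, and they satisfy the constraint on $S$ rather than near $S$. The next lemma shows that they may still be used in (2).

**Lemma 4.** *Consider either of the following cases.*

*(a) The hypotheses of Theorem 1 hold, $\varrho=1$, $\tau=T$, and $\psi=\varphi-w$.*

*(b) $u_\varepsilon$ solves (F), condition (C) holds on $[0,\tau]$, and $\psi(t,x)=W_\xi(x-h_n(t))$ for a fixed $n$ and $\xi$.*

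*Then for a.e. $t\in(0,\tau)$,*
$$\int_\Omega(\varrho u_\varepsilon\cdot\psi)(t)\,dx-\int_\Omega\varrho(0)u_{0,\varepsilon}\cdot\psi(0)\,dx=\int_0^t\mathcal N_\varrho(u_\varepsilon,\psi)\,ds. \tag{13}$$

*Proof.* It suffices to prove (2) for $\gamma(t)\psi$, for every $\gamma\in C_c^\infty([0,\tau))$. Keep $\varepsilon$ fixed. For $r<a<2r$, construct $\psi^a$ in the same way as $\psi$, with $a$ in place of $r$ in (6). On every ball $B(h_i(t),a)$ we have $\psi^a=0$ in case (a) and $\nabla\psi^a=0$ in case (b).

Extend $\gamma\psi^a$ by zero for $t\ge\tau$ and evenly to $t<0$, and mollify it in $(t,x)$ at scale $\delta$. The centres are Lipschitz and $a>r$, so for small $\delta$ the result is admissible in (2).

Let $\delta\to0$ and then $a\downarrow r$. In both limits the fields converge uniformly, and by (7) their Lipschitz constants stay bounded. Their first derivatives therefore converge weakly-∗ in $L^\infty(Q)$. Since $u_\varepsilon$, $u_\varepsilon\otimes u_\varepsilon$ and $\nabla u_\varepsilon$ are integrable, (2) passes to the limit. ∎

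## 4. Proof of Theorem 1

Set
$$R_\varepsilon(t,x)=r\sum_n\eta(x-h_n(t)),\qquad J_\varepsilon(t,x)=r\sum_nh_n'(t)\,\eta(x-h_n(t)).$$
The terms have disjoint supports and $r|\eta|\le C$. Thus $R_\varepsilon$ and $J_\varepsilon$ are bounded in $L^\infty(Q)$.

**Step 1: an approximate Brinkman equation.** Let $\varphi$ and $w$ be as in Section 3, and take $\psi=\varphi-w$ in (13). We examine the terms containing $w$.

By (4) and (12), those on the left side are $O(\varepsilon^2)$. By Hölder's inequality, the embedding $V\subset L^6$ and (12), the inertial terms are bounded by
$$\int_0^T\Big(\|u_\varepsilon\|_3\|\partial_tw\|_{3/2}+\|u_\varepsilon\|_6^2\|\nabla w\|_{3/2}\Big)dt\le C\varepsilon|\log\varepsilon|.$$
For the viscous term, (12), (1) and Lemma 3 give, at almost every time,
$$\int_\Omega\nabla u_\varepsilon:\nabla w\,dx=6\pi r\sum_n\int_\Omega\eta(x-h_n)\,(h_n'-u_\varepsilon)\cdot\xi_n\,dx+O\big(\varepsilon^2\|\nabla u_\varepsilon\|_2\big).$$
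In the $n$-th cell, $|\xi_n-\varphi|\le C\varepsilon$. Replacing $\xi_n$ by $\varphi$ therefore changes the right side by at most $C\varepsilon\int_\Omega(M+|u_\varepsilon|)\,dx\le C\varepsilon$.

Altogether, uniformly for a.e. $t\in(0,T)$,
$$\begin{aligned}\int_\Omega u_\varepsilon(t)\cdot\varphi(t)\,dx={}&\int_\Omega u_{0,\varepsilon}\cdot\varphi(0)\,dx\\&+\int_0^t\Big[\mathcal N_1(u_\varepsilon,\varphi)+6\pi\nu\int_\Omega(J_\varepsilon-R_\varepsilon u_\varepsilon)\cdot\varphi\,dx\Big]ds+O(\varepsilon|\log\varepsilon|).\end{aligned} \tag{14}$$

**Step 2: weak limits.** Choose a subsequence along which $u_{0,\varepsilon}$ and $u_\varepsilon$ converge in the weak senses stated in the theorem, $R_\varepsilon\to R$ and $J_\varepsilon\to J$ weakly-∗ in $L^\infty(Q)$, and $\varepsilon^3\sum_n\delta_{h_n(0)}$ converges weakly-∗ to a measure $\mathfrak R$ on $\overline\Omega$.

Let $f\in C(\overline Q)$. We have $\int\eta=1$, $\int|\eta|\le C$, $Nr\le C$ and $r/\varepsilon^3\to1$. Uniform continuity of $f$ then gives
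$$\int_QR_\varepsilon f\,dx\,dt=\varepsilon^3\sum_n\int_0^Tf(t,h_n(t))\,dt+o(1).$$
The same holds for $J_\varepsilon$, with the bounded weights $h_n'(t)$. So $R$ and $J$ are the limits named in the theorem.

If $\max_n\|h_n'\|_{L^\infty}\to0$, then $J_\varepsilon\to0$ in $L^\infty(Q)$. Moreover $h_n(t)$ may be replaced by $h_n(0)$ in the last display, so $R\,dx\,dt=\mathfrak R(dx)\,dt$. Hence $\mathfrak R\in L^\infty(\Omega)$ and $R=\mathfrak R$.

**Step 3: strong convergence.** Let $H$ be the closure of $V$ in $L^2$. By density, $H$ has an orthonormal basis $(e_j)$ of smooth compactly supported solenoidal fields. Let $P_K$ be the orthogonal projection onto the span of $e_1,\dots,e_K$.

Take $\varphi=e_j$ in (14). The square bracket is bounded by $C_j(1+\|\nabla u_\varepsilon\|_2)$, so it is bounded in $L^2(0,T)$. Thus $t\mapsto\int u_\varepsilon(t)\cdot e_j$ is the sum of a function bounded in $C^{1/2}([0,T])$ and a function tending to $0$ in $L^\infty(0,T)$. By Arzelà–Ascoli this sequence is precompact in $L^2(0,T)$, and weak convergence identifies its limit. Hence $P_Ku_\varepsilon\to P_Ku$ in $L^2(Q)$ for every $K$.

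By Rellich's theorem the unit ball of $V$ is precompact in $H$. So $\|v-P_Kv\|_2\le\delta_K\|\nabla v\|_2$ for all $v\in V$, with $\delta_K\to0$. It follows that
$$\limsup_{\varepsilon\to0}\|u_\varepsilon-u\|_{L^2(Q)}\le2M\delta_K\quad\text{for every }K.$$
Thus $u_\varepsilon\to u$ in $L^2(Q)$.

**Step 4: the limit equation.** Let $\varphi$ vanish near $t=T$. Taking $t$ close to $T$ in (14), the left side is zero and the time integral extends over $(0,T)$. By Steps 2 and 3, $u_\varepsilon\otimes u_\varepsilon\to u\otimes u$ in $L^1(Q)$ and $R_\varepsilon u_\varepsilon\to Ru$ weakly in $L^2(Q)$. The other terms are linear. This proves (5) for smooth $\varphi$, and mollification extends it to $\varphi\in C^1_c$. ∎

## 5. Proof of Theorem 2

For small $\varepsilon$ we have $\varrho\ge1$, so (3) gives the second bound in (4). Since $u_\varepsilon$ solves (P), it suffices to prove $\max_n\|h_n'\|_{L^\infty(0,T)}=o(\varepsilon)$. Indeed, (I) then gives (C) on $[0,T]$, and Theorem 1 applies.

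Let $m=\frac43\pi r^3\varrho_S$ be the mass of a ball. The hypothesis on $\varrho_S$ says that
$$\kappa:=\varepsilon^{5/2}/m=o(\varepsilon).$$
Let $\tau\in(0,T]$ be the largest time such that $|h_i(t)-h_i(0)|\le\varepsilon/2$ for all $i$ and all $t\le\tau$. Then (C) holds on $[0,\tau]$.

Fix $n$ and a coordinate vector $\xi$. Put $L=\|h_n'\|_{L^\infty(0,\tau)}$, which is finite, and apply (13) to $\psi=W_\xi(x-h_n(t))$. By (7), (8) and Lemma 3,
$$\|\psi\|_2\le C\varepsilon^{7/2},\qquad\|\nabla\psi\|_{3/2}\le C\varepsilon^3|\log\varepsilon|\le C\varepsilon^{5/2},\qquad r\|\eta(\cdot-h_n)\|_{6/5}\le C\varepsilon^{5/2}. \tag{15}$$

The field $\psi$ equals $\xi$ on $B_n(t)$ and vanishes on the other balls. So the left side of (13) is
$$m\,(h_n'(t)-v_n)\cdot\xi+O(\varepsilon^{7/2}),$$
where the error is the contribution of the fluid region.

On the right side, $\partial_t\psi=-(h_n'\cdot\nabla)\psi$, and $\varrho=1$ wherever $\nabla\psi\ne0$. Lemma 3 gives
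$$\mathcal N_\varrho(u_\varepsilon,\psi)=\int_\Omega u_\varepsilon\cdot\big((u_\varepsilon-h_n')\cdot\nabla\big)\psi\,dx+6\pi\nu r\,\xi\cdot\int_\Omega\eta(x-h_n)(u_\varepsilon-h_n')\,dx.$$
By Hölder's inequality and (15),
$$|\mathcal N_\varrho(u_\varepsilon,\psi)|\le C\varepsilon^{5/2}\big(1+\|u_\varepsilon\|_6\big)\big(L+\|u_\varepsilon\|_6\big).$$
Since $u_\varepsilon$ is bounded in $L^2(0,T;L^6)$, the time integral of this expression is at most $C\varepsilon^{5/2}(1+L)$. Dividing (13) by $m$ and using all three coordinate vectors, we obtain
$$L\le|v_n|+C\kappa(1+L).$$

For small $\varepsilon$ we have $C\kappa\le\frac12$. Hence $L\le2|v_n|+2C\kappa=o(\varepsilon)$, uniformly in $n$. So for small $\varepsilon$ no centre has moved by more than $\varepsilon/4$ up to time $\tau$. By continuity and the maximality of $\tau$, this forces $\tau=T$. ∎

## 6. Matching the statements of [1]

The separation hypothesis of [1] implies (I). With speeds $o(\varepsilon^2)$, it gives (C) on $[0,T]$ for small $\varepsilon$. Our classes of test fields are contained in those of [1], so weak solutions in their sense solve (P) or (F). Theorems 1 and 2 therefore give Theorems 2.2 and 2.4 of [1], once three conventions are noted.

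1. **Initial data in (P).** Theorem 2.2 of [1] does not list a bound on $u_{0,\varepsilon}$ separately from the bound on $u_\varepsilon$. Including it in (4) loses nothing. For an admissible $\psi$, testing (2) with $\gamma(t)\psi$ gives (13). Letting $t\to0$ there gives $|\int u_{0,\varepsilon}\cdot\psi(0)|\le M\|\psi(0)\|_2$. If necessary, replace $u_{0,\varepsilon}$ by its orthogonal projection onto the $L^2$-closure of the fields $\psi(0)$. This does not change (2), and the projection has norm at most $M$.

2. **Initial velocities in (F).** Our $v_n$ is the quantity written $h_n'(0)$ in [1]. There $u_{0,\varepsilon}$ is solenoidal and has the normal trace of the initial rigid velocity on $\partial B_n(0)$. The integral of a solenoidal field over a ball depends only on its normal trace, so the mean of $u_{0,\varepsilon}$ over $B_n(0)$ is $h_n'(0)$.

3. **Viscosity.** The fluid equation and the limit equation in [1] have $\nu=1$. The weak form of the coupled problem is printed there with $Du:D\psi$ in place of $2Du:D\psi$. Read literally, this is the case $\nu=\frac12$, and the same factor then appears in the limit. Our theorems hold for every $\nu>0$ and cover both readings.

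## References

[1] M. Bravin, E. Feireisl, A. Roy, A. Zarnescu, *On the collective effect of a large system of heavy particles immersed in a Newtonian fluid*, arXiv:2407.08595. Journal version: *Dynamics of a large system of heavy particles in a Newtonian fluid*, Ann. Sc. Norm. Super. Pisa Cl. Sci. Statements and numbering here refer to the arXiv version.

[2] M. Bravin, E. Feireisl, A. Roy, A. Zarnescu, *On the impact of clusters of rigid balls on the motion of a viscous fluid*, arXiv:2607.16470.

[3] G. Allaire, *Homogenization of the Navier–Stokes equations in open sets perforated with tiny holes. I*, Arch. Rational Mech. Anal. 113 (1991), 209–259.

[4] M. Bravin, Š. Nečasová, *On the velocity of a small rigid body in a viscous incompressible fluid in dimension two and three*, arXiv:2208.12351.

[5] D. Cioranescu, F. Murat, *Un terme étrange venu d'ailleurs*, in Nonlinear Partial Differential Equations and their Applications, Collège de France Seminar II, Pitman, 1982, 98–138.

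[6] L. Desvillettes, F. Golse, V. Ricci, *The mean-field limit for solid particles in a Navier–Stokes flow*, J. Stat. Phys. 131 (2008), 941–967.

[7] M. Eden, R. M. Höfer, *Reactive flow around spherically evolving particles in critical and supercritical dilute regimes*, arXiv:2608.28489.

[8] E. Feireisl, Y. Namlyeyeva, Š. Nečasová, *Homogenization of the evolutionary Navier–Stokes system*, Manuscripta Math. 149 (2016), 251–274.

[9] J. He, D. Iftimie, *On the small rigid body limit in 3D incompressible flows*, arXiv:1812.09196.

[10] R. M. Höfer, A. Mecherbet, G. Sperone, *Effective Brinkman's term for the steady-state Navier–Stokes equations with prescribed flux or pressure drop in a junction of pipes*, arXiv:2608.03672.

[11] E. Hopf, *Über die Anfangswertaufgabe für die hydrodynamischen Grundgleichungen*, Math. Nachr. 4 (1951), 213–231.

[12] C. Lacave, T. Takahashi, *Small moving rigid body into a viscous incompressible fluid*, arXiv:1506.08964.

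[13] R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
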